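\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\overline{p}}

\begin{document}
\title{Empirical bias of extreme-price auctions under approximate monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{VB} characterize the efficient empirical equilibrium payoffs of the winner-bid and loser-bid auctions for dissolving a partnership. Their refinement requires a weakly better bid to be played at least as often as a worse one. We require only that it be played at least $m$ times as often, and characterize all equilibrium payoffs, efficient or not, for every $m\in(0,1]$. An explicit formula locates the extreme price within $5/4$ of a bid increment. We then answer their question of how low $m$ can be before the auctions cease to be separated on opposite halves of the Nash range. The threshold is $1$ over all valuations and $1/3$ when there are enough bids outside the Nash range. It falls to $0.3111\ldots$ when the bid grid is also fine.
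\end{abstract}

\section{Introduction}

Two partners own an object in equal shares, and one must buy out the other. Each submits an integer bid and the higher bidder takes the object. In the \emph{winner-bid auction} (WB) the buyer pays her own bid to her partner. In the \emph{loser-bid auction} (LB) she pays her partner's bid. If the commonly known valuations are $2c_l<2c_h$, the efficient Nash equilibria of either auction produce exactly the prices in the \emph{Nash range} $\{c_l,\dots,c_h\}$.

\citet{VB}, henceforth VB, tell the auctions apart by keeping only the \emph{empirical equilibria}. These are the Nash equilibria that are limits of behavior in which weakly better bids are weakly more frequent. VB's main theorems identify the efficient payoffs that survive. Up to rounding, WB retains the left fifth of the Nash range when enough bids lie below that range, and it never retains more than the left half. LB is the mirror image.

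Exact monotonicity is fragile, since subjects favor round numbers, for example. VB therefore propose a relaxation in which a weakly better bid need only be $m$ times as frequent. They state that the auctions remain separated on opposite halves of the Nash range for $m$ near one, and they leave open the lowest such $m$ (VB, Sec.~5).

We solve the relaxed model for every $m\in(0,1]$. Theorem~\ref{T1} and Proposition~\ref{P1} give the exact set of equilibrium payoffs, and VB's theorems are the efficient part of the case $m=1$. Theorem~\ref{T2} shows that, up to rounding, WB retains the left fraction
\begin{equation}\label{theta}
\theta(m,\rho):=\max\left\{\frac{g(m)}{g(m)+2+2\sqrt m},\ \frac{g(m)-\rho}{g(m)+1}\right\}
\end{equation}
of the Nash range, where $\rho=c_l/(c_h-c_l)$ and
\[
g(m):=\begin{cases}1/m&\text{if }m\geq1/2,\\ 3(2m)^{-2/3}-1&\text{if }m\leq1/2.\end{cases}
\]
The change of regime at $m=1/2$ has a strategic cause. Above this value the only deviation that matters is a one-unit cut in the buyer's bid. Below it, deeper cuts matter too.

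Theorem~\ref{T3} answers the open question. No $m<1$ guarantees separation for all valuations. If the bids extend beyond the Nash range on each side by at least its length, the threshold is exactly $1/3$. With slightly more room and a fine grid, it is the root $m_0\approx0.3112$ of $3(2m)^{-2/3}=3+2\sqrt m$.

Sec.~\ref{lit} reviews earlier work and Sec.~\ref{model} sets up the model. Sec.~\ref{results} states and explains the results. Sec.~\ref{disc} treats a second tie-breaking rule and notes the limits of the analysis. Sec.~\ref{concl} concludes. The proofs are in the Appendix.

\section{Related literature}\label{lit}

WB and LB are the endpoints of a family of auctions studied under incomplete information by \citet{CGK} and \citet{McAfee}. Monotone choice frequencies are central to regular quantal response equilibrium \citep{GHP} and to $M$ equilibrium \citep{GL}. \citet{VBEE} develop the foundations of empirical equilibrium. \citet{VBSP} apply it to dominant-strategy mechanisms, under the name approximate payoff-monotone equilibrium.

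The closest work is VB and its experimental companion, \citet{BV}. The companion treats $m=1$ when ties favor the high-value agent, and obtains a third of the Nash range in place of a fifth. Theorem~\ref{T4} extends that result to all $m$. We know of no earlier characterization for either rule with $m<1$.

We take from VB the model, the relaxed axiom, and the structure of Nash equilibria. We also take their key idea of counting the bids that the seller must like at least as much as the bid just below the price. VB's count rests on an induction showing that the buyer prefers higher bids over a certain interval. For small $m$ this need not be true, and we replace it with a dichotomy (Sec.~\ref{intuition}). Our constructions need no fixed-point theorem. One uses the logit response of \citet{MP}, as VB do, and another uses geometrically vanishing mistakes in the manner of \citet{Myerson}.

\section{Model}\label{model}

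Agents $l$ and $h$ have valuations $2c_l<2c_h$, where $c_l$ and $c_h$ are integers. Bids lie in $\{0,\dots,\pb\}$. As in VB, $c_l\geq2$ and $\pb\geq c_h+2$. We call $(c_l,c_h,\pb)$ a \emph{problem} and $E:=c_h-c_l$ its \emph{equity surplus}.\footnote{With equal valuations all Nash equilibria have the same payoffs (VB, Lemma~1), so there is nothing to refine.} Agents are risk neutral. At price $p$, agent $i$ gets $2c_i-p$ as the buyer and $p$ as the seller. A fair coin breaks ties.

It is convenient to subtract $c_i$ from agent $i$'s payoff. In WB, her net payoff from bidding $b$ against $r$ is then
\begin{equation}\label{payoff}
u_i(b,r)=\begin{cases}c_i-b&\text{if }b>r,\\0&\text{if }b=r,\\ r-c_i&\text{if }b<r.\end{cases}
\end{equation}
Given mixed strategies $\sigma=(\sigma_l,\sigma_h)$, let $U_i(b):=\sum_r\sigma_{-i}(r)u_i(b,r)$. The pure strategy $b$ is denoted $\delta_b$.

\begin{definition}[VB]
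Let $m\in(0,1]$. A profile $\sigma$ is \emph{$m$-weakly payoff monotone}, or \emph{$m$-monotone} for short, if for each agent $i$ and all bids $b,b'$,
\[U_i(b)\geq U_i(b')\ \Longrightarrow\ \sigma_i(b)\geq m\,\sigma_i(b').\]
An \emph{$m$-empirical equilibrium} is a Nash equilibrium that is a limit of $m$-monotone profiles.
\end{definition}

Lowering $m$ enlarges the set of $m$-empirical equilibria.

The reflection $b\mapsto\pb-b$ turns the net payoffs of LB in problem $(c_l,c_h,\pb)$ into those of WB in problem $(\pb-c_h,\pb-c_l,\pb)$, with the agents' roles exchanged. It therefore suffices to study WB.

\section{Results}\label{results}

\subsection{Extreme-price auctions and Nash equilibrium}

The following is a slightly more explicit form of VB's Proposition~1.

\begin{lemma}\label{L1}
Each Nash equilibrium of WB has one of two forms.
\begin{enumerate}
\item \emph{Efficient.} For some $p\in\{c_l,\dots,c_h\}$, $\sigma_h=\delta_p$ and $l$ bids below $p$. The gross payoffs of $l$ and $h$ are $(p,\,2c_h-p)$.
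\item \emph{Inefficient.} Agent $l$ bids at most $c_l$, with $q:=\sigma_l(c_l)\in(0,1/E]$, and $\sigma_h=(1-w)\delta_{c_l}+w\delta_{c_l+1}$ with $w\in[0,1)$. If $w>0$, then $q=1/E$. The gross payoffs are $(c_l+w,\,2c_h-c_l-qE)$.
\end{enumerate}
\end{lemma}

An \emph{$m$-empirical price} is the price paid in some efficient $m$-empirical equilibrium.

\subsection{$m$-empirical equilibrium}

\subsubsection{Equilibrium payoffs}

For a candidate price $p$ with $c_l<p\leq c_h$, define
\begin{gather*}
t:=p-1-c_l,\qquad K:=c_h-p,\qquad \kappa:=\max\{k\in\mathbb Z_{\geq0}:k(k+1)\leq4mt^2\},\\
N:=\min\{p-1,\ 2t+1+\kappa\},\qquad y:=p-1-N.
\end{gather*}
Here $N$ counts the bids that agent $l$ is forced to use along with $p-1$, and $y$ counts the bids below those.

The characterization compares $N$ with the number of bids that $l$ can afford to use, which is measured by a linear program. Let $K\geq1$ and $J:=\lceil K/m\rceil$. Given $\eps\geq0$, a real number $X$, and weights $x_0,x_1,\dots$, put $S_u:=X-\sum_{j<u}x_j$ and
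\begin{equation}\label{G}
G_u:=K\eps+Kx_u+\sum_{j<u}(2K+1+j)x_j-(u+1)S_{u+1}.
\end{equation}
Maximizing over $X$ and $x_0,\dots,x_J$, define
\begin{equation}\label{LP}
Q(\eps):=\max\{S_{J+1}+mJ\ :\ x_0=1,\ \ x_1,\dots,x_J\geq m,\ \ G_0,\dots,G_J\geq0\}.
\end{equation}
The program is feasible, as one sees by taking $X$ low. Its objective is at most $S_1\leq K(1+\eps)$, by $G_0\geq0$. Its value is thus continuous and piecewise affine in $\eps$. So there are numbers $A$ and $B$, depending only on $K$ and $m$, such that
\[Q(\eps)=A+B\eps\quad\text{for all small }\eps\geq0.\]

\begin{theorem}\label{T1}
For each problem and each $m\in(0,1]$, the $m$-empirical prices of WB form an interval $\{c_l,\dots,P\}$ with $P<c_h$. A bid $p$ with $c_l<p<c_h$ belongs to it if and only if
\begin{equation}\label{crit}
mN<A,\qquad\text{or}\qquad mN=A\ \text{ and }\ my<B.
\end{equation}
If $m(2K+3)>K$, and in particular if $m\geq1/2$, then $A=B=K$.
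\end{theorem}

For $m=1$ we have $N=\min\{p-1,\max\{1,4t\}\}$. The price $c_l+1$ then qualifies if and only if $E\geq3$. A higher price qualifies if and only if $p\leq(c_h+1)/2$, or $4t<K$, or both $4t=K$ and $c_l<7t$. These conditions give the four cases of VB's Theorem~1, and reflection gives their Theorem~2.\footnote{The reflected cutoff between statements 3 and 4 is $c_h>\pb-7(\pb-c_l)/12+7/12$. The different constants in the 2019 version of VB's Theorem~2 appear to be a misprint.}

Even for $m<1/2$, the linear program is almost never needed.

\begin{theorem}\label{T2}
Let $m\in(0,1]$ and $c_l<p<c_h$. Then $p$ is an $m$-empirical price of WB if $N<g(m)K$, and it is not if $N>g(m)(K+1)$. In each problem these tests leave at most one bid undecided. Moreover, in each problem,
\[-1<P-c_l-\theta(m,c_l/E)\,E<5/4.\]
\end{theorem}

By reflection, the $m$-empirical prices of LB form an interval that ends at $c_h$ and starts within $5/4$ of $c_h-\theta(m,(\pb-c_h)/E)\,E$. Table~\ref{tab} lists some values of $\theta$. For every $m>0$ a positive fraction of the Nash range is excluded, and this fraction is of order $m^{2/3}$ as $m\to0$.

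\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$m$&$1$&$3/4$&$1/2$&$1/3$&$1/4$&$1/10$\\
\midrule
$\theta(m,0)$&.500&.571&.667&.746&.790&.886\\
$\theta(m,\rho)$, $\rho\geq2$&.200&.263&.369&.482&.556&.747\\
\bottomrule
\end{tabular}
\caption{Fraction of the Nash range that survives in WB.}\label{tab}
\end{table}

The inefficient equilibria, which VB set aside, complete the payoff set.

\begin{proposition}\label{P1}
A pair $(q,w)$ as in statement 2 of Lemma~\ref{L1} arises in an $m$-empirical equilibrium of WB if and only if $q\leq1/(1+m)$ and, when $E=2$ and $m=1$, also $w\leq1/2$.
\end{proposition}

\subsubsection{The intuition}\label{intuition}

This subsection is informal. To keep $h$ from cutting her bid from $p$ to $p-1$, agent $l$ must bid $p-1$ with probability about $1/K$. Each bid that $l$ likes at least as much must then have probability at least about $m/K$. We need to know how many such bids there are, and how many $l$ can afford.

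Since $l$ loses in equilibrium, her ranking of the bids below $p$ is set by $h$'s mistakes. The $2t+1$ bids just below $p-1$ are at least as good as $p-1$ whatever $h$ does. A lower bid is worse only if $h$ bids below $c_l-t$ often enough, for there $l$ would rather buy at $p-1$ than sell. Agent $h$ can overweight these low mistakes by a factor $1/m$. Gains and losses grow quadratically with distance, so about $2t\sqrt m$ more bids are forced. This gives $N\approx(2+2\sqrt m)t$, unless the bids run out first.

Agent $h$ is indifferent among nearby bids when $l$'s distribution function is about $\sqrt{K/(c_h-b)}$. The density of this curve at $p$ is $1/(2K)$. If $m\geq1/2$, the floor $m/K$ therefore deters all deep cuts, and $l$ can afford $K/m$ bids. If $m<1/2$, she must follow the curve until its density falls to the floor, which happens at $c_h-b=(2m)^{-2/3}K$. In both cases she can afford about $g(m)K$ bids. Equating this number with $N$ yields \eqref{theta}.

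The count assumed that $h$ prefers her high mistakes to her low ones. The proof shows that she can reverse this ranking only if $l$ already puts so much probability on low bids that all $N$ bids are affordable anyway.

\subsection{Separation of the auctions}

Say that the auctions are \emph{separated} in a problem if each $m$-empirical price of WB is at most $(c_l+c_h)/2$ and each $m$-empirical price of LB is at least $(c_l+c_h)/2$.\footnote{By Proposition~\ref{P1}, an inefficient $m$-empirical equilibrium of WB never gives $l$ more than $(c_l+c_h)/2$.} For $\rho\geq0$, let $\mathcal D(\rho)$ be the set of problems with $\min\{c_l,\pb-c_h\}\geq\rho E$. Thus $\mathcal D(0)$ contains all problems. A fine bid grid corresponds to a large $E$. With $m_0$ the unique root of $g(m)=2+2\sqrt m$, let
\[
m^*(\rho):=\begin{cases}
1/(1+2\rho)&\text{if }\rho\leq1/2,\\[2pt]
\frac12\left(\frac{3}{2+2\rho}\right)^{3/2}&\text{if }1/2\leq\rho\leq1/2+\sqrt{m_0}\approx1.058,\\[2pt]
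m_0\approx0.3112&\text{if }\rho\geq1/2+\sqrt{m_0}.
\end{cases}
\]

\begin{theorem}\label{T3}
Let $\rho\geq0$.
\begin{enumerate}
\item If $m\geq1/(1+2\rho)$ and $m>1/3$, the auctions are separated throughout $\mathcal D(\rho)$. The same holds if $m=1/3$ and $\rho\geq2$.
\item If $m<1/3$, they are not separated in any problem with $E=3$.
\item If $m>m^*(\rho)$, they are separated in every problem in $\mathcal D(\rho)$ with $E$ large enough. If $m<m^*(\rho)$, then for each large $E$ they fail to be separated in some problem in $\mathcal D(\rho)$ with that surplus.
\end{enumerate}
\end{theorem}

The infimum of the values of $m$ that guarantee separation on $\mathcal D(\rho)$ is therefore $1/(1+2\rho)$ for $\rho\leq1/2$ and $1/3$ for $\rho\geq1$. Each single problem lies in $\mathcal D(\rho)$ for some $\rho>0$. So VB's assertion of separation for $m$ near one holds problem by problem, but not uniformly.

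\section{Discussion}\label{disc}

The method also solves the auctions with the tie-breaking rule used in the experiments of \citet{BV}, under which $h$ wins all ties. By their Proposition~1, each Nash equilibrium then has a bid $p\in\{c_l,\dots,c_h\}$ in the support of both strategies, such that $l$ bids at most $p$ and $h$ bids at least $p$. In WB it follows that $\sigma_h=\delta_p$. Reflection again handles LB.

\begin{theorem}\label{T4}
Suppose that $h$ wins ties, and let $m\in(0,1]$ and $c_l\leq p\leq c_h$. Put $s:=p-c_l$ and $K:=c_h-p$. Let $\tilde\kappa$ be the largest integer $k\geq0$ with $k(k+1)\leq2ms(2s-1)$, and let
\[\tilde N:=\min\{p,\ 2s+\tilde\kappa\},\qquad f_i:=(2K+1)\prod_{j=0}^{i-1}\frac{2K+2j}{2K+2j+1}.\]
Then $p$ is an $m$-empirical price of WB if and only if
\[m\tilde N<\min_{i\geq1}\{f_i+m(i-1)\}.\]
\end{theorem}

For $m=1$ the minimum is $2K$. The condition becomes $p<2c_h/3$ or $p\leq c_l+E/3$, in agreement with \citet{BV}.

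Two quantities in Sec.~\ref{results} are left without a closed form. The first is the pair $(A,B)$ when $m(2K+3)\leq K$. It is needed for at most one bid in each problem. The second is the worst-case threshold over all of $\mathcal D(\rho)$ when $1/2<\rho<1$. Theorem~\ref{T3} only places it between $\max\{1/3,m^*(\rho)\}$ and $1/(1+2\rho)$. Like VB, we assume risk neutrality throughout.

\section{Conclusion}\label{concl}

The bias of the extreme-price auctions does not depend on exact monotonicity. With enough bids outside the Nash range, the auctions stay separated even when a worse bid can be almost three times as frequent as a better one. Without that room, an arbitrarily small violation can undo the separation if the equity surplus is large. The robustness of the bias thus depends on how many bids the designer allows outside the Nash range, although no equilibrium price is ever found there.

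\section{Appendix}

We often use the following observation. Suppose that an agent's bids are split into ordered classes. Suppose that from any class to a later one, utility strictly falls and probability weakly falls, and that within a class each probability is at least $m$ times every other. Then her strategy meets the requirement of $m$-monotonicity.

\begin{proof}[\textbf{Proof of Lemma~\ref{L1}}]
Let $p$ and $b_0$ be the lowest bids in the supports of $\sigma_h$ and $\sigma_l$, respectively. For $b>c_l$ we have $u_l(b,r)\leq u_l(c_l,r)$, strictly if $r\leq b$. So $l$ never uses a bid $b$ with $b>c_l$ and $b\geq p$.

Suppose that $p<c_l$. Then $b_0\leq c_l$. If $b_0<p$, agent $l$ gains $\sigma_h(p)(c_l-p)>0$ by moving from $b_0$ to $p$. If $b_0=p$, agent $h$ gains $(c_h-p-1)(\sigma_l(p)+\sigma_l(p+1))>0$ by moving from $p$ to $p+1$. If $b_0>p$, she gains $\sigma_l(b_0)(c_h-b_0)>0$ by moving from $p$ to $b_0$. Hence $p\geq c_l$, and $l$ bids at most $\max\{p-1,c_l\}$.

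If $\sigma_l(p)=0$, then $U_h(b)=c_h-b$ for $b\geq p$, so $\sigma_h=\delta_p$. Since $U_h(c_h)\geq0$, we have $p\leq c_h$. If $q=\sigma_l(p)>0$, then $p=c_l$, $U_h(c_l)=E(1-q)$, and $U_h(b)=c_h-b$ for $b>c_l$. Statement 2 follows.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P1}, and that $c_l$ is an $m$-empirical price}]
\emph{Necessity.} We always have $U_l(c_l-1)-U_l(c_l)=\sum_{r<c_l-1}\sigma_h(r)\geq0$. Thus $1-q\geq mq$. Now let $E=2$ and $m=1$. Near the equilibrium, $U_l(c_l-2)$ is close to $w$ and $U_l(c_l+1)$ is close to $w-1$. So a nearby $1$-monotone profile has $\sigma_l(c_l-2)\geq\sigma_l(c_l+1)$ as well as $\sigma_l(c_l-1)\geq\sigma_l(c_l)$. Therefore
\[U_h(c_l+1)-U_h(c_l)=\sigma_l(c_l)+\sigma_l(c_l+1)-\sum_{r<c_l}\sigma_l(r)\leq0.\]
In the limit, $1-w\geq w$.

\emph{Sufficiency.} We also allow $q=w=0$, which gives an efficient equilibrium with price $c_l$. If $q<1/E$, let $q'=q$. If $q=1/E$, then $E\geq2$, and we take $q'$ slightly below $q$ when $w\leq1/2$ and slightly above $q$ when $w>1/2$. The hypotheses let us keep $q'\leq1/(1+m)$. Put $\sigma_l=(1-q')\delta_{c_l-1}+q'\delta_{c_l}$. Then
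\[U_h(b)=\begin{cases}-E-1+q'&\text{if }b<c_l-1,\\-Eq'&\text{if }b=c_l-1,\\E(1-q')&\text{if }b=c_l,\\c_h-b&\text{if }b>c_l.\end{cases}\]
By the choice of $q'$, the distribution $\nu=(1-w)\delta_{c_l}+w\delta_{c_l+1}$ gives weakly more probability to weakly better bids. For $\eta\in(0,1)$, so does the distribution $\ell$ proportional to $\eta^{-U_h(b)}$. Hence so does $\sigma_h=(1-\eta)\nu+\eta\ell$.

For $r<c_l-1$, the ratio $\sigma_h(r)/\sigma_h(c_l-1)$ tends to zero with $\eta$. So for small $\eta$ and $b<c_l-1$,
\[U_l(c_l)-U_l(b)\geq\sigma_h(c_l-1)-c_l\sum_{r<c_l-1}\sigma_h(r)>0.\]
Since $\sigma_h$ is interior and $c_l\geq2$, we also have $U_l(c_l-1)>U_l(c_l)>U_l(b)$ for $b>c_l$. As $1-q'\geq mq'$, the profile is $m$-monotone. Letting $\eta\to0$ and $q'\to q$ gives a Nash equilibrium with the required $(q,w)$.
\end{proof}

We next prepare the proof of Theorem~\ref{T1}. Fix $p$ with $c_l<p\leq c_h$ and write $d:=p-1$. For a profile with $\sigma_l(d)>0$ and for $0\leq j\leq d$, put
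\begin{equation}\label{coord}
x_j=\frac{\sigma_l(d-j)}{\sigma_l(d)},\qquad \eps=\frac{\sigma_l(p)}{\sigma_l(d)},\qquad X=\sum_{j=0}^dx_j,\qquad\tau_j=\sigma_h(d-j).
\end{equation}
By \eqref{payoff}, $U_h(p)-U_h(d-u)=\sigma_l(d)\,G_u$ for $0\leq u\leq d$. Also, for $1\leq j\leq d$,
\begin{equation}\label{D}
U_l(d-j)-U_l(d)=t\tau_0+\sum_{0<i<j}(2t-i)\tau_i+t\tau_j+j\sum_{j<i\leq d}\tau_i.
\end{equation}
For any $X$ and any weights with $x_0=1$, \eqref{G} gives
\begin{equation}\label{inc}
G_0=K(1+\eps)-S_1,\qquad G_u-G_{u-1}=(K+u)(x_u+x_{u-1})-S_{u+1},
\end{equation}
and, for $u<n$,
\begin{equation}\label{long}
G_n-G_u=(K+1+u)(x_u+x_n)+\sum_{u<i<n}(2K+2+u+i)x_i-(n-u)S_{n+1}.
\end{equation}
Note that $G_u$ depends only on $\eps$, $X$, and $x_0,\dots,x_u$, and is strictly decreasing in $X$.

\begin{lemma}\label{L2}
Let $1\leq j\leq N$. If $\tau_u\geq m\tau_n$ whenever $u<2t<n<j$, then $U_l(d-j)\geq U_l(d)$.
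\end{lemma}
\begin{proof}
If $j\leq2t+1$, no term in \eqref{D} is negative. Otherwise let $M=\max_{2t<n<j}\tau_n$. The coefficients of $\tau_0,\dots,\tau_{2t-1}$ sum to $2t^2$, and the negative coefficients sum to at least $-\kappa(\kappa+1)/2$. So \eqref{D} is at least $M(2mt^2-\kappa(\kappa+1)/2)\geq0$.
\end{proof}

\begin{lemma}\label{L3}
Let $K\geq1$ and $n\leq J$. Suppose that $x_0=1$, $x_1,\dots,x_n\geq m$, and $G_0,\dots,G_n\geq0$. Then
\[Q(\eps)\geq mn+\min\{S_{n+1},\ 2m(K+n+1)\}.\]
\end{lemma}
\begin{proof}
Lower $X$, if necessary, until $S_{n+1}$ equals this minimum. Set $x_j=m$ for $n<j\leq J$. By \eqref{inc}, $G_u\geq G_{u-1}$ for $u>n$. The resulting point is feasible in \eqref{LP} and has value $S_{n+1}+mn$.
\end{proof}

\begin{lemma}\label{L4}
Let $K\geq1$. If $m(2K+3)>K$, then $A=B=K$. For every $m$, $A\leq K$ and
\[g(m)K\leq A/m\leq g(m)(K+1).\]
\end{lemma}
\begin{proof}
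We have seen that $Q(\eps)\leq K(1+\eps)$. Take $S_1=K(1+\eps)$ and $x_j=m$ for $j\geq1$. Then $G_0=0$, and each increment in \eqref{inc} is at least $m(2K+3)-K(1+\eps)$. This proves the first claim, and with it the bounds for $m\geq1/2$.

Now let $m<1/2$ and $\eps=0$. Differentiation shows that
\begin{equation}\label{min}
mg(m)=\min_{\omega\geq1}\{\omega^{-1/2}+m(\omega-1)\},
\end{equation}
with the minimum at $\omega_*=(2m)^{-2/3}$.

\emph{Upper bound.} Take a feasible point and write $k=K+1$. Summation by parts in \eqref{G} gives
\[G_u=H_u-(k+u)(S_u+S_{u+1}),\qquad\text{where }H_u:=(2k-1)X+\sum_{j=1}^uS_j.\]
Since $G_u\geq0$ and $S_{u+1}\leq S_u$,
\[S_{u+1}\leq\frac{H_u}{2(k+u)},\qquad H_{u+1}\leq\Big(1+\frac1{2(k+u)}\Big)H_u.\]
We have $H_0\leq(2k-1)k$, and $(1+\frac1{2n})^2\leq\frac{n+1/2}{n-1/2}$ for $n\geq1$. By induction, $H_u\leq2k\sqrt{(k-1/2)(k+u-1/2)}$. Thus, for $u\leq J$,
\[S_{u+1}\leq k\sqrt{\frac{k-1/2}{k+u+1/2}}.\]
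Take $u=\lfloor(k-1/2)(\omega_*-1)\rfloor$. This is at most $J$, because $k-1/2\leq2K$ and $\omega_*\leq1/(2m)$. Also $k+u+1/2\geq(k-1/2)\omega_*$. Therefore
\[S_{J+1}+mJ\leq S_{u+1}+mu\leq k\omega_*^{-1/2}+mk(\omega_*-1)=mg(m)k.\]

\emph{Lower bound.} Let $\phi(u):=K\sqrt{(K+3/2)/(K+u+1/2)}$, so that $\phi(1)=K$. Take $X=K+1$ and $x_u=\max\{m,\phi(u)-\phi(u+1)\}$ for $1\leq u\leq J$. Then $S_u\leq\phi(u)$ for $u\geq1$. By \eqref{inc}, $G_0=0<G_1$. For $u\geq2$ and $n=K+u$,
\[G_u-G_{u-1}\geq n\phi(u-1)-(n+1)\phi(u+1)\geq0,\]
where the last step is the inequality $n^2(n+3/2)\geq(n+1)^2(n-1/2)$. So the point is feasible.

As $\phi$ is convex, there is $i\in\{0,\dots,J\}$ such that $x_u=\phi(u)-\phi(u+1)$ for $1\leq u\leq i$ and $x_u=m$ for $u>i$. With $\omega=1+i/(K+3/2)$, the value of the objective is
\[\phi(i+1)+mi\geq K\big(\omega^{-1/2}+m(\omega-1)\big)\geq mg(m)K.\qedhere\]
\end{proof}

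\begin{proof}[\textbf{Proof of necessity in Theorem~\ref{T1}}]
Let a sequence of $m$-monotone profiles converge to an efficient equilibrium with price $p>c_l$. In the limit $l$ bids $d$ with positive probability, for otherwise $h$ would cut her bid to $d$. So the coordinates \eqref{coord} are eventually defined, and $\eps\to0$. Late in the sequence the following hold.
\begin{enumerate}
\item[(a)] $G_u>0$ for $0\leq u\leq d$. Indeed, $\sigma_h(b)<m\sigma_h(p)$ for $b\neq p$, which forces $U_h(b)<U_h(p)$.
\item[(b)] $x_j\geq m\eps$ for $0\leq j\leq d$. Indeed, $U_l(d-j)\to p-c_l>0$ and $U_l(p)\to0$.
\item[(c)] $K\eps\leq m$ and $y\eps<1$.
\end{enumerate}
By (a), $0\leq S_1<K(1+\eps)$. Hence $K\geq1$, that is, $p<c_h$. Furthermore,
\begin{equation}\label{nJ}
x_1,\dots,x_n\geq m\ \Longrightarrow\ mn\leq S_1<K+m\ \Longrightarrow\ n\leq J.
\end{equation}
We claim that each such profile satisfies
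\begin{equation}\label{key}
Q(\eps)>mN+my\eps.
\end{equation}
Since $\eps\to0$ and $Q(\eps)=A+B\eps$ near zero, this claim implies \eqref{crit}.

\textbf{Case 1}: $x_j\geq m$ for all $j\leq N$. By (b), $S_{N+1}\geq my\eps$. By (a), we can raise $X$ slightly and keep $G_0,\dots,G_N\geq0$. Lemma~\ref{L3} with $n=N$, together with (c), gives \eqref{key}.

\textbf{Case 2}: $x_j<m$ for some $j\leq N$. Take the least such $j$. By $m$-monotonicity, $U_l(d-j)<U_l(d)$. By Lemma~\ref{L2}, there are $u<2t<n<j$ with $\tau_u<m\tau_n$. By $m$-monotonicity for $h$, $U_h(d-u)<U_h(d-n)$, that is, $G_n<G_u$. Since $x_0,\dots,x_n\geq m$, \eqref{long} yields
\[(n-u)S_{n+1}>m\sum_{i=u}^{n-1}(2K+2+u+i)\geq m(n-u)(2K+2+t).\]
The last step holds because the average of $i$ in the sum is $(u+n-1)/2\geq t$. Lemma~\ref{L3} now gives
\[Q(\eps)\geq m(n+2K+2+t).\]
By \eqref{nJ}, $2mt<mn<2K$, so $\kappa\leq2t\sqrt m\leq t+mt<t+K$. Hence $N\leq2t+1+\kappa<n+t+K$. Thus $Q(\eps)>mN+m$, and \eqref{key} follows from (c).
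\end{proof}

\begin{proof}[\textbf{Proof of sufficiency in Theorem~\ref{T1}}]
Let $c_l<p<c_h$ satisfy \eqref{crit}. Then $mN\leq K$, so $N\leq J$, and \eqref{key} holds for all small $\eps>0$. Fix such an $\eps$ with $\eps\leq m$, $K\eps<1$, and $py\eps<1$.

\textbf{Step 1}: \emph{The weights.} Take an optimal point of \eqref{LP} and retain $X$ and $x_0,\dots,x_N$. Then $G_0,\dots,G_N\geq0$ and $S_{N+1}\geq Q(\eps)-mN>my\eps$.

For $j=1,\dots,N$ in turn, if $x_j>1$, replace it by $1$ and, when $j<N$, add the excess to $x_{j+1}$. Keep $X$ fixed. This move leaves $G_u$ unchanged for $u<j$ and raises it for $u\geq j+2$. For $u\in\{j,j+1\}$ with $u\leq N$, after the move \eqref{inc} gives
\[G_u-G_{u-1}\geq(K+1)(1+m)-K(1+\eps)>0.\]
So $G_0,\dots,G_N$ remain nonnegative, and $S_{N+1}$ does not fall. At the end, $x_0,\dots,x_N\in[m,1]$.

Now lower $X$ until $S_{N+1}=my\eps$, which makes $G_0,\dots,G_N$ strictly positive. Put $x_j=m\eps$ for $N<j\leq d$. Then $X=\sum_{j=0}^dx_j$. For $N<u\leq d$, \eqref{G} gives $G_u\geq2K+1-py\eps>0$.

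\textbf{Step 2}: \emph{The strategies.} Let $\sigma_l$ be proportional to the weights $x_j$ on $d-j$, $\eps$ on $p$, and zero above $p$. Then $p$ is the unique best response of $h$. For lower bids this is $G_u>0$. For $b>p$,
\[\frac{U_h(p)-U_h(b)}{\sigma_l(d)}=(b-p)X-(c_h-b)\eps\geq1-K\eps>0.\]
For $u\leq N<n\leq d$, \eqref{long} gives $G_n-G_u\geq m-pmy\eps>0$. So $h$ strictly prefers each bid in $\{y,\dots,d\}$ to each bid below $y$.

Let $T$ be the set of bids $b\neq p$ with $U_h(b)\geq\min_{y\leq b'\leq d}U_h(b')$. Then $T\cap\{0,\dots,d\}=\{y,\dots,d\}$. For small $\eta>0$, let $\sigma_h$ put probability $m\eta$ on each bid in $T\cap\{d-2t,\dots,d\}$, probability $\eta$ on each other bid in $T$, and the rest on $p$. The classes $\{p\}$, $T$, and all remaining bids show that the requirement of $m$-monotonicity holds for $h$.

\textbf{Step 3}: \emph{Monotonicity for $l$.} By Lemma~\ref{L2}, $U_l(d-j)\geq U_l(d)$ for $j\leq N$. If $N<j\leq d$, then $N=2t+1+\kappa$, and \eqref{D} gives
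\[U_l(d-j)-U_l(d)=\eta\left(2mt^2-\tfrac12(\kappa+1)(\kappa+2)\right)<0.\]
For small $\eta$, agent $l$ strictly prefers each bid below $p$ to $p$, and $p$ to each higher bid. Thus her utility strictly falls across the classes
\[\{y,\dots,d\},\qquad\{0,\dots,y-1\}\cup\{p\},\qquad\{p+1,\dots,\pb\}.\]
Her weights on these classes lie in $[m,1]$, $[m\eps,\eps]$, and $\{0\}$, respectively. Since $\eps\leq m$, the profile is $m$-monotone.

\textbf{Step 4}: \emph{The limit.} Let $\eps$ and $\eta$ tend to zero and pass to a convergent subsequence. In the limit $h$ bids $p$, which is a best response by continuity. Agent $l$ bids below $p$, which is a best response because $p>c_l$. So $p$ is an $m$-empirical price.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}, and of the interval claim in Theorem~\ref{T1}}]
Write $g=g(m)$. The two tests follow from \eqref{crit} and Lemma~\ref{L4}. Lowering $p$ by one strictly lowers $N$ and raises $K$ by one. So if $N\leq g\cdot(K+1)$ at $p$, then $N<gK$ at every lower bid above $c_l$. It follows that at most one bid is undecided. Since $c_l$ is an $m$-empirical price and $c_h$ is not, it also follows that these prices form an interval $\{c_l,\dots,P\}$ with $P<c_h$.

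Let $\beta=2+2\sqrt m$ and $\theta=\theta(m,c_l/E)<1$. For real $z$,
\begin{equation}\label{z}
z\leq\theta E\iff\min\{\beta z,\ c_l+z\}\leq g\cdot(E-z),
\end{equation}
and likewise with both inequalities strict. From $\kappa^2\leq4mt^2<(\kappa+3/2)^2$ we get
\[\beta t-1/2<2t+1+\kappa\leq\beta t+1.\]

Let $z=\lfloor\theta E\rfloor$. If $z\geq1$, then at $p=c_l+z$ we have $N<\min\{\beta z,c_l+z\}\leq gK$. Hence in all cases $P-c_l\geq\lfloor\theta E\rfloor>\theta E-1$.

The upper bound is trivial if $P=c_l$. Otherwise take $p=P$ and $z=t-1/4$. Since $\beta\geq2$,
\[\min\{\beta z,\ c_l+z\}<N\leq g\cdot(K+1)<g\cdot(E-z).\]
By \eqref{z}, $P-c_l=z+5/4<\theta E+5/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
The set $\mathcal D(\rho)$ is invariant under reflection, so it suffices to consider WB.

1. Let $(c_l+c_h)/2<p<c_h$. Then $t\geq K\geq1$ and $E\geq2K+1$. It follows that $c_l>2\rho K$, where for $\rho=0$ we use $c_l\geq2$. Under either hypothesis $m(1+2\rho)\geq1$, so
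\[m(p-1)=m(c_l+t)>m(1+2\rho)K\geq K.\]
Since $m\geq1/4$, we have $\kappa\geq t-1$, and so $m(2t+1+\kappa)\geq3mt$. If $m>1/3$, then $mN>K\geq A$ and $p$ is excluded.

If $m=1/3$, then \eqref{crit} can hold only if $t=K$ and $\kappa=t-1$. This requires $t(t+1)>4t^2/3$, that is, $K\leq2$. Then $A=B=K=mN$. For $\rho\geq2$ we have $y=c_l-2K\geq2K+2\geq3K$. So $my\geq B$, and $p$ is again excluded.

2. Since lowering $m$ enlarges the equilibrium set, we may assume $1/5<m<1/3$. For $E=3$ and $p=c_l+2$ we have $t=K=1$, $\kappa=0$, $N=3$, and $A=1>mN$. So $p$ is an $m$-empirical price above the midpoint.

3. By \eqref{theta}, $\theta(m,\rho)-1/2$ has the sign of $g(m)-\min\{2+2\sqrt m,\ 1+2\rho\}$. This expression is strictly decreasing in $m$ and vanishes at $m^*(\rho)$.

If $m>m^*(\rho)$, each problem in $\mathcal D(\rho)$ has $\theta(m,c_l/E)\leq\theta(m,\rho)<1/2$. Theorem~\ref{T2} then gives $P-c_l<E/2$ for large $E$. If $m<m^*(\rho)$, take $c_l=\pb-c_h=\max\{2,\lceil\rho E\rceil\}$. By Theorem~\ref{T2}, $(P-c_l)/E\to\theta(m,\rho)>1/2$ as $E\to\infty$.
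\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T4}}]
A tie now gives net payoff $c_h-b$ to $h$ and $b-c_l$ to $l$. In this proof write $N=\tilde N$, and index bids from $p$:
\[x_j=\sigma_l(p-j)/\sigma_l(p),\qquad\tau_j=\sigma_h(p-j),\qquad S_u=\sum_{j=u}^px_j.\]
Let $G_u:=(U_h(p)-U_h(p-u))/\sigma_l(p)$ and $D_j:=U_l(p-j)-U_l(p)$. Direct calculation gives, for $u<n$,
\begin{align}
G_n-G_u&=\sum_{u\leq i<n}(2K+u+i)x_i-(n-u)S_n,\label{a1}\\
G_{u+1}&=2KS_0+\sum_{j=1}^uS_j-(2K+2u+1)S_{u+1},\label{a2}\\
D_j&=\sum_{0<i\leq j}(2s-i)\tau_i+j\sum_{j<i\leq p}\tau_i.\label{a3}
\end{align}
We have $f_0=2K+1$ and $f_{u+1}=2(K+u)(f_u-f_{u+1})$. By induction, the right side of \eqref{a2} vanishes when $S$ is replaced by $f$. Once $j\geq2s$, the positive coefficients in the first sum of \eqref{a3} add up to $s(2s-1)$. So, as in Lemma~\ref{L2}, $D_j\geq0$ for $j\leq N$ provided that $\tau_u\geq m\tau_n$ whenever $1\leq u<2s<n\leq j$.

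\emph{Necessity.} Take an $m$-monotone profile close to the equilibrium. As before, $G_u>0$ for $1\leq u\leq p$. In particular $S_1<2K$, so $K\geq1$ and $S_0<f_0$. By \eqref{a2} and induction, $S_i<f_i$ for $i\leq p$, and trivially for $i=p+1$. We must show that $f_i>m(N+1-i)$ for all $i\geq1$. This is obvious for $i>N$. If $x_1,\dots,x_N\geq m$, it follows for $i\leq N$ from $S_i<f_i$.

Otherwise, let $j\leq N$ be least with $x_j<m$. Then $D_j<0$, so there are $1\leq u<2s<n\leq j$ with $\tau_u<m\tau_n$. Hence $G_n<G_u$, and \eqref{a1} gives $S_n>m(2K+s)$. Since $2ms\leq S_1<2K$, we have $\tilde\kappa\leq2s\sqrt m\leq s+ms<s+K$. Thus $S_n>m\tilde\kappa\geq m(N+1-n)$. As $x_1,\dots,x_{n-1}\geq m$, the required inequality holds for $i\leq n$. It passes from $i$ to $i+1$ for $n\leq i\leq N$, because $N\leq4s<2i$ and so
\[f_{i+1}=f_i\Big(1-\frac1{2K+2i+1}\Big)>m(N+1-i)-m.\]

\emph{Sufficiency.} The condition implies $K\geq1$. For small $\eps>0$, let $\sigma_l$ vanish above $p$ and have weights
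\[x_j=\max\{m,\ f_j-f_{j+1}\}\quad(0\leq j\leq N),\qquad x_j=\eps^{j-N}\quad(N<j\leq p).\]
The differences $f_j-f_{j+1}=f_j/(2K+2j+1)$ decrease from $1$. So $x_0=1$, $x_j\in[m,1]$ for $j\leq N$, and for some $n\leq N$,
\[\sum_{j\leq N}x_j=f_0-f_{n+1}+m(N-n)<f_0.\]
For small $\eps$, then, $S_0<f_0$. It follows that $S_{u+1}<f_{u+1}\leq2(K+u)x_u$ for $u\leq N$. The inequality $S_{u+1}<2(K+u)x_u$ also holds for $u>N$ when $\eps$ is small. By \eqref{a1}, $U_h(p-u)$ is strictly decreasing in $u$. Bids above $p$ are also strictly worse for $h$ than $p$.

For small $\eta>0$ and $1\leq i\leq p$, put
\[\tau_i=\begin{cases}m\eta&\text{if }i\leq2s,\\ \eta&\text{if }2s<i\leq N+1,\\ \eta\,\eps^{i-N-1}&\text{otherwise.}\end{cases}\]
Give each bid $b>p$ the probability $\max\{\tau_i: i\geq1,\ U_h(p-i)\leq U_h(b)\}$, or zero if there is no such $i$. Put the rest on $p$. Since $\tau_i\geq m\tau_{i'}$ for $1\leq i<i'$, the requirement of $m$-monotonicity holds for $h$.

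For $l$, we have $D_j\geq0$ when $j\leq N$. If $N<p$, then for small $\eps$,
\[D_{N+1}=\eta\left(ms(2s-1)-\tfrac12(\tilde\kappa+1)(\tilde\kappa+2)+O(\eps)\right)<0,\]
and for $N<j<p$,
\[D_j-D_{j+1}=(2j+1-2s)\tau_{j+1}-\sum_{i>j+1}\tau_i>0.\]
For small $\eta$, every bid above $p$ is strictly worse for $l$ than every bid at most $p$. So the profile is $m$-monotone. As $\eps,\eta\to0$, it converges to a Nash equilibrium with price $p$.
\end{proof}

\end{document}
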